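\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Anomalies force poles]
{Anomalies force poles: a Liouville theorem for elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the growth of an arbitrary balanced elliptic hypergeometric integral,
on any root system, by its anomaly polynomial. This gives a sharp lower bound
for the number of its poles and shows that the principal parts determine the
integral. As an application, the superconformal index of a unitary
four-dimensional gauge theory contains, for every flavor symmetry, an infinite
tower of states whose dimensions grow linearly with the charge. We bound the
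slope of such a tower explicitly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Elliptic beta integrals were discovered by Spiridonov \cite{spi:beta} and
extended to root systems by van Diejen and Spiridonov \cite{die-spi} and by
Rains \cite{rai:trans}. The short proofs in \cite{spi:short} show that a
normalized integral is invariant under shifts of its parameters, and then find
its value from one residue. Each of them needs its own difference equation for
the kernel. Dolan and Osborn \cite{dol-osb} later recognized such integrals as
superconformal indices of four-dimensional gauge theories. Every anomaly-free
theory gives a balanced integral, and for most of them no evaluation is
expected. One therefore wants theorems that use only the balancing condition.

The general fact available from \cite{rai:trans} is meromorphy in the
parameters. The possible poles are easy to list, but many of them cancel.
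Here we prove that they cannot all cancel, unless the integral vanishes or its
anomaly polynomial is degenerate in a precise sense (Theorems
\ref{thm:count} and \ref{thm:liouville}). The root system, the weights and
the multiplicative constraints on the parameters are arbitrary.

Poles of an index correspond to infinite towers of protected operators
\cite{grr}. The lowest dimension of an operator of large charge $Q$ is
expected to grow like $Q^{4/3}$ in a generic four-dimensional conformal theory
\cite{horw}, and like $Q$ if the symmetry is broken on a moduli space of vacua
\cite{crs}. Towers of linear growth also appear in the strong forms of the weak
gravity conjecture \cite{hrr,nak-nom}. We show that the index of a unitary
gauge theory contains such a tower for \emph{every} flavor symmetry, whatever
the superpotential (Theorem \ref{thm:tower}), and we bound its slope (Theorem
\ref{thm:slope}). We do not reach the constant conjectured by Cho, Choi and
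Song \cite{ccs}, and we do not prove that the operators in the tower are
scalars. The theorems themselves are statements about integrals and use no
physical assumptions.

The closest earlier estimates concern limits of the bases
\cite{rai:limits,bul,ard} and the convergence of residue sums for particular
classes of integrals \cite{spi:series,lmr}. The relation of anomalies to the
cubic polynomial attached to the elliptic gamma function is due to Spiridonov
and Vartanov \cite{spi-var}. Our main tool is an integration cycle that
represents the continued integral for arbitrarily large parameters, with no
residue terms.

Throughout, the bases are real:
$$
p=e^{-\omega_1},\qquad q=e^{-\omega_2},\qquad \omega_1,\omega_2>0,\qquad
\omega=\tfrac12(\omega_1+\omega_2).
$$
Identities valid for all real bases extend to complex ones by analyticity.
We write $\theta(w;p)=(w;p)_\infty(p/w;p)_\infty$, where
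$(w;p)_\infty=\prod_{j\geq0}(1-wp^j)$, and
$$
\Gamma(w)=\prod_{i,j\geq 0}\frac{1-p^{i+1}q^{j+1}/w}{1-p^iq^jw},
\qquad \Gamma(w)\Gamma(pq/w)=1.
$$
All poles of $\Gamma$ lie on the ray $[1,\infty)$. We put $t_+=\max(t,0)$ and
denote by $\|\varphi\|$ the distance from $\varphi$ to $2\pi\Z$. For
$w\in\C^*$ let
$$
\rho(w)=\max\bigl(\|\arg w\|,\,-\log|w|\bigr).
$$
This is positive exactly when $w\notin[1,\infty)$. The letter $C$ denotes
constants whose value may change from line to line.

\section{A univariate estimate}

\begin{theorem}\label{thm:gamma}
Let $0<\eta\leq1$ and $\rho(w)\geq\eta$, and put $t=\log|w|+\omega$. Then
\begin{equation}\label{gamma-1}
\log|\Gamma(w)|\leq-\frac{t^3}{6\omega_1\omega_2}+C(1+|t|)\log\frac2\eta,
\end{equation}
where $C$ depends only on $p$ and $q$. If $\omega_1=\omega_2=\omega\geq1$ and
$t=\omega\tau$, then
\begin{equation}\label{gamma-2}
\log|\Gamma(w)|\leq-\frac{\omega}{6}(\tau^3-\tau_+)+C(1+|\tau|)\log\frac2\eta
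\end{equation}
with an absolute constant $C$.
\end{theorem}

\begin{proof}
For $v\in\C^*$ let $v'$ be $v$ if $|v|\leq1$ and $1/v$ otherwise. Then
$$
\log|1-v|=(\log|v|)_++\log|1-v'|.
$$
For the factors in the numerator of $\Gamma(w)$ we use $\log|1-v'|\leq|v'|$.
For those in the denominator, $v=p^iq^jw$, the hypothesis gives
$|1-v'|\geq\eta/2$. Treating $|v'|\leq1/2$ and $|v'|\geq1/2$ separately, we
get $-\log|1-v'|\leq2|v'|\log(2/\eta)$.

Let $\kappa$ run over the numbers $(i+\frac12)\omega_1+(j+\frac12)\omega_2$,
$i,j\geq0$, with multiplicity. Then $\log|v|$ equals $t-\kappa$ in the
denominator and $-t-\kappa$ in the numerator. Hence
$$
\log|\Gamma(w)|\leq-g(t)+g(-t)
+2\log\frac2\eta\,\sum_\kappa\bigl(e^{-|t-\kappa|}+e^{-|t+\kappa|}\bigr),
\qquad g(t)=\sum_\kappa(t-\kappa)_+.
$$
The sum of exponentials is $O(1+|t|)$ for fixed bases. Under the hypothesis of
\eqref{gamma-2} it is $O(1+|\tau|)$ uniformly in $\omega$.

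The number $\omega_1\omega_2\,g(t)$ is the midpoint sum for
$$
\int_0^\infty\!\!\int_0^\infty(t-s_1-s_2)_+\,ds_1ds_2=t_+^3/6
$$
on the grid of $\omega_1\times\omega_2$ rectangles. The midpoint rule is exact
except on the $O(1+|t|)$ rectangles meeting the line $s_1+s_2=t$, and on each
of these its error is bounded. This proves \eqref{gamma-1}.

For equal bases $g(\omega\tau)=\omega\gamma(\tau)$, where
$\gamma(\tau)=\sum_{j\geq1}j(\tau-j)_+$. So \eqref{gamma-2} follows from
$$
\tau^3-\tau\leq6\gamma(\tau)\leq\tau^3,\qquad\tau\geq0.
$$
The first inequality holds because $6\gamma$ is the linear interpolation of
the convex function $\tau^3-\tau$ at the integers. For the second, let
$N\leq\tau\leq N+1$ and $b=\sqrt{N(N+1)}$. Since $2N+1\geq 2b$,
$$
\tau^3-6\gamma(\tau)=\tau^3-3b^2\tau+b^2(2N+1)\geq(\tau-b)^2(\tau+2b)\geq0.
\qedhere
$$
\end{proof}

\section{Balanced integrals on root systems}

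For $k=1,\ldots,n$ we take weights $\mu_k\in\Z^r$, charges $f_k\in\Z^d$ and
real numbers $R_k>0$. The $\mu_k$ are assumed to span $\R^r$. For
$x\in(\C^*)^d$ we put $y_k=(pq)^{R_k/2}x^{f_k}$ and define
\begin{equation}\label{integral}
I(x)=J(y)=\frac1{(2\pi i)^r}\int_{\T^r}\prod_{k=1}^n\Gamma(y_kz^{\mu_k})
\frac{dz}{z},\qquad |y_k|<1.
\end{equation}
The case $r=0$, a product of elliptic gamma functions, is allowed. We call $I$
\emph{balanced} if the cubic form
\begin{equation}\label{balance}
\A(\sigma,\xi)=\sum_{k=1}^n\bigl(\sigma(1-R_k)+f_k\cdot\xi+\mu_k\cdot\ell\bigr)^3,
\qquad\sigma\in\R,\ \xi\in\R^d,\ \ell\in\R^r,
\end{equation}
does not depend on $\ell$. Then $\A$ is the \emph{anomaly polynomial} of $I$.

A root system enters through the factor
$\prod_\alpha1/\Gamma(z^\alpha)=\prod_\alpha\Gamma(pqz^\alpha)$. Thus each
root counts as a weight with $R_k=2$ and $f_k=0$. Suppose that the other
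$\mu_k$ are the weights of a representation of the corresponding compact
group, and that $R_k$ and $f_k$ are constant on its irreducible summands. Then
$$
\frac{(p;p)_\infty^r(q;q)_\infty^r}{|W|}\,I(x),
$$
where $W$ is the Weyl group, is the superconformal index of a gauge theory.
Condition \eqref{balance} is the cancellation of the cubic anomalies involving
the gauge group. For a semisimple group it consists of
$\sum_k(\mu_k\cdot\ell)^3=0$ and the usual balancing condition for each simple
factor. A superpotential only restricts the choice of $R_k$ and $f_k$.

For example, the univariate beta integral has the kernel
$\prod_{j=1}^6\Gamma(t_jz)\Gamma(t_j/z)$ divided by
$\Gamma(z^2)\Gamma(z^{-2})$, and \eqref{balance} says $t_1\cdots t_6=pq$. The
$A_n$ and $C_n$ integrals of \cite{spi:short} are balanced as well.

A \emph{circuit} is a primitive vector $m\in\Z_{\geq0}^n$ on an extreme ray of
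the cone $\{m\geq0:\sum_km_k\mu_k=0\}$. There are finitely many circuits. We
need two facts about a system of inequalities
\begin{equation}\label{system}
\mu_k\cdot\ell\leq b_k,\qquad k\in S\subset\{1,\ldots,n\}.
\end{equation}
By Farkas' lemma, it is solvable if and only if $m\cdot b\geq0$ for all
circuits $m$ supported in $S$. By Hoffman's theorem \cite{hof}, there is a
constant $H$, depending only on the $\mu_k$, such that every solvable system
\eqref{system} has a solution with
\begin{equation}\label{hoffman}
\sum_{k=1}^n|\mu_k\cdot\ell|\leq H\max_{k\in S}(-b_k)_+.
\end{equation}

\begin{theorem}\label{thm:mero}
The function $J$ extends meromorphically to $(\C^*)^n$. Its poles lie on the
hypersurfaces $y^mp^iq^j=1$, where $m$ is a circuit and $i,j\geq0$.
Consequently $I$ is meromorphic on $(\C^*)^d$.
\end{theorem}

\begin{proof}
Fix $M>1$. For each set $S$ supporting no circuit, choose $\ell_S$ with
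$\mu_k\cdot\ell_S\leq-\log M$ for $k\in S$. Let $M'$ be larger than all the
numbers $Me^{|\mu_k\cdot\ell_S|}$, $1\leq k\leq n$. We write $\Gamma(w)$ as a
function holomorphic in $0<|w|<M'$, divided by finitely many factors
$1-p^iq^jw$. The kernel then has a finite denominator made of binomials
$1-p^iq^jy_kz^{\mu_k}$.

Suppose that the indices $k$ occurring in the denominator include the support
of a circuit $m$. Pick one binomial $1-v_k$ for each $k$ in this support. The
expression $1-\prod_kv_k^{m_k}$ is a polynomial combination of the $1-v_k$. It
does not depend on $z$, and has the form $1-y^mp^iq^j$. After multiplication
by it, the kernel becomes a sum of terms with one binomial fewer.

We repeat this until, in every term, the set $S$ of indices in the denominator
supports no circuit. For $|y_k|<1$, the torus in such a term can be moved to
$\log|z|=\ell_S$ without crossing poles. The resulting integral is holomorphic
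for $0<|y_k|<M$. This proves the first two claims. The last one follows because
$R_k>0$, so that no equation $y^mp^iq^j=1$ holds at $x=(1,\ldots,1)$.
\end{proof}

\begin{remark}
Meromorphy is due to Rains \cite[Section 10]{rai:trans}. We included a proof,
by partial fractions in the manner of Leinartas \cite{lei}, because we need the
location of the poles in this generality.
\end{remark}

Let $\delta(x)$ be the minimum of $1$ and the numbers $\rho(y^m)$ over all
circuits $m$. By Theorem \ref{thm:mero}, $I$ is holomorphic wherever
$\delta>0$.

\begin{theorem}\label{thm:growth}
Let $I$ be balanced. There is a constant $C$ such that, whenever $\delta(x)>0$,
\begin{equation}\label{growth}
\log|I(x)|\leq-\frac{\A(\omega,\log|x|)}{6\omega_1\omega_2}
+C(1+L)\log\frac2{\delta(x)},\qquad L=\max_j\bigl|\log|x_j|\bigr|.
\end{equation}
\end{theorem}

\begin{proof}
We look for a cycle $z=\exp(\ell(\varphi)+i\varphi)$,
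$\varphi\in(\R/2\pi\Z)^r$, on which all the points $w_k=y_kz^{\mu_k}$ avoid
the ray $[1,\infty)$. The argument of $w_k$ does not depend on $\ell$. So we
need to make $|w_k|$ small only where this argument is close to zero.

Let $\delta=\delta(x)$ and $\eta=\delta/(3K)$, where $K\geq1$ bounds the sum
of the coordinates of every circuit. Put $b_k=-\eta-\log|y_k|$ and
$$
S(\varphi)=\{k:\ \|\arg y_k+\mu_k\cdot\varphi\|\leq2\eta\}.
$$
If a circuit $m$ is supported in $S(\varphi)$, then
$\|\arg y^m\|\leq2K\eta<\delta$, because $\sum_km_k\mu_k=0$. The definition of
$\delta$ then gives $\log|y^m|\leq-\delta$, whence
$m\cdot b\geq\delta-K\eta>0$. So \eqref{system} is solvable for every
$S\subset S(\varphi)$.

For each $S$ for which \eqref{system} is solvable, fix a solution $\ell_S$
satisfying \eqref{hoffman}. For the other $S$ put $\ell_S=0$. Take a smooth
function $\chi:\R/2\pi\Z\to[0,1]$ that equals $1$ on $[-\eta,\eta]$, is
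supported in $[-2\eta,2\eta]$, and has $|\chi'|\leq2/\eta$. We define
$$
\ell(\varphi)=\sum_S\ell_S\prod_{k\in S}\chi_k\prod_{k\notin S}(1-\chi_k),
\qquad\chi_k=\chi(\arg y_k+\mu_k\cdot\varphi).
$$
This is a convex combination of the $\ell_S$ with $S\subset S(\varphi)$. If
$\|\arg w_k\|\leq\eta$, only sets containing $k$ contribute, and so
$|w_k|\leq e^{-\eta}$. Thus everywhere on the cycle
\begin{equation}\label{cycle}
\rho(w_k)\geq\eta,\qquad
\sum_k|\mu_k\cdot\ell(\varphi)|\leq HY,\qquad
|d\ell|\leq\frac{CY}\eta,
\end{equation}
where $Y=\max_k(\log|y_k|+\eta)_+$ and $C$ depends only on the $\mu_k$.

We claim that $J(y)$ is given by \eqref{integral} with this cycle in place of
$\T^r$. Keep the cycle fixed and replace $y$ by $\varepsilon y$,
$0<\varepsilon\leq1$. Neither the points $\varepsilon w_k$ nor the numbers
$(\varepsilon y)^m$ meet $[1,\infty)$. So both the integral over the cycle and
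$J(\varepsilon y)$ are analytic in $\varepsilon$ on $(0,1]$. For small
$\varepsilon$ they agree by Stokes' theorem, since the deformation
$\ell\to s\ell$, $0\leq s\leq1$, stays in the region $|\varepsilon w_k|<1$.
This proves the claim.

Now we apply \eqref{gamma-1} to each factor, with
$$
t_k=\log|w_k|+\omega=\omega(1-R_k)+f_k\cdot\log|x|+\mu_k\cdot\ell(\varphi).
$$
By \eqref{cycle}, $t_k=O(1+L)$. By \eqref{balance},
$\sum_kt_k^3=\A(\omega,\log|x|)$ at every point of the cycle. The Jacobian
$\det(i+d\ell)$ is $O(((1+L)/\delta)^r)$, which is absorbed by the last term
of \eqref{growth}.
\end{proof}

\section{The Liouville theorem}

We fix a direction $\xi\in\Z^d$ and write $F_k=f_k\cdot\xi$. For a second
vector $\zeta\in\R^d$ we write $G_k=f_k\cdot\zeta$, and call $R'=R-G$ a
\emph{trial $R$-charge}. Its components need not be positive. We use the
notation
$$
\Tr F^3=\sum_kF_k^3,\qquad \Tr FG^2=\sum_kF_kG_k^2,\qquad
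k_F(R')=3\sum_k(1-R'_k)F_k^2.
$$

A point $x_0$ determines a trial $R$-charge by $|y_k(x_0)|=(pq)^{R'_k/2}$. On
the line $x=x_0u^\xi$, with $\lambda=\log|u|$ large, we have
$$
\A(\omega,\log|x|)=\Tr F^3\,\lambda^3+\omega k_F(R')\lambda^2+O(\lambda).
$$
We call the line \emph{regular} if $y^m(x_0)\notin[1,\infty)$ for all circuits
with $m\cdot F=0$. Such points $x_0$ form a dense open set. Indeed, either
$y^m$ depends on $x$, or it equals $(pq)^{m\cdot R/2}<1$.

\begin{theorem}\label{thm:count}
Let $I$ be balanced, and suppose that it does not vanish identically on a
regular line $x_0u^\xi$. Let $u_j$ be its poles on this line, with
multiplicity. Then, as $\lambda\to+\infty$,
\begin{equation}\label{count}
\sum_{1<|u_j|<e^\lambda}\bigl(\lambda-\log|u_j|\bigr)\geq
\frac{\Tr F^3\,\lambda^3+\omega k_F(R')\lambda^2}{6\omega_1\omega_2}-C\lambda.
\end{equation}

Moreover, let $I_1$ and $I_2$ be balanced integrals, of any dimensions, for
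which the line is regular. Suppose that each has either $\Tr F^3>0$, or
$\Tr F^3=0$ and $k_F(R')>0$. If a linear combination of $I_1$ and $I_2$ has
only finitely many poles in $|u|>1$, then it vanishes on the whole line.
\end{theorem}

\begin{proof}
For a meromorphic function $\psi\not\equiv0$ on $\C^*$, let $M(\lambda)$ be the
mean of $\log|\psi|$ on the circle $|u|=e^\lambda$. Let $N_\infty(\lambda)$ be
the sum in \eqref{count} over its poles, and $N_0(\lambda)\geq0$ the same sum
over its zeros. Jensen's formula for an annulus gives
\begin{equation}\label{jensen}
M(\lambda)=N_0(\lambda)-N_\infty(\lambda)+O(\lambda).
\end{equation}

On a regular line $\delta$ is bounded below by the minimum of a positive
constant and finitely many functions $\|\mathrm{const}+(m\cdot F)\arg u\|$
with $m\cdot F\neq0$. So the mean of $\log(2/\delta)$ on $|u|=e^\lambda$ is
bounded independently of $\lambda$. Averaging \eqref{growth} and using
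\eqref{jensen}, we obtain \eqref{count}.

For the linear combination, the same averaging gives
$M(\lambda)\leq-\varepsilon\lambda^2$ for some $\varepsilon>0$ and all large
$\lambda$. If the combination is not zero, this contradicts \eqref{jensen},
because $N_\infty(\lambda)=O(\lambda)$.
\end{proof}

\begin{remark}
Both terms of \eqref{count} are attained by a single elliptic gamma function.
The second statement reduces an evaluation or transformation formula to a
comparison of principal parts, with no difference equation. For the univariate
beta integral one may take $(t_1,t_2,\ldots,t_6)\to(u^5t_1,t_2/u,\ldots,t_6/u)$.
Then $\Tr F^3=240$ both for the integral and for the product
$\prod_{i<j}\Gamma(t_it_j)$.
\end{remark}

We say that $I$ \emph{has no poles in the direction $\xi$} if, for all $p$ and
$q$, its polar divisor is invariant under $x\to xu^\xi$.

\begin{theorem}\label{thm:liouville}
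Suppose that a balanced integral $I\not\equiv0$ has no poles in the direction
$\xi$. Then
$$
\Tr FG^2=0\quad\text{for all }G,\qquad\text{and}\qquad k_F(R)\leq0.
$$
In particular, a balanced integral that is holomorphic on $(\C^*)^d$ for all
$p,q$ vanishes identically as soon as $\Tr F^3\neq0$ or $k_F(R)>0$ for one
direction.
\end{theorem}

\begin{proof}
By continuity we can choose bases with $\omega_1/\omega_2$ rational for which
$I\not\equiv0$. A regular line meets no poles. Applying \eqref{count} to $\xi$
and $-\xi$ with generic $x_0$, we get $\Tr F^3=0$ and $k_F(R')\leq0$ for all
trial $R$-charges. Since
$$
k_F(R-G)=k_F(R)+3\sum_kF_k^2G_k,
$$
it follows that $\sum_kF_k^2G_k=0$ for all $G$.

Suppose that $\Tr FG^2\neq0$ for some $\zeta$, which we may take in $\Z^d$.
Changing the sign of $\xi$ if necessary, we assume $\Tr FG^2>0$. For generic
$x_0$ the function $I(x_0u^\xi v^\zeta)$ is not zero, and its poles lie on
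curves $v=\mathrm{const}$. So one of its Laurent coefficients in $u$, say the
coefficient $\psi(v)$ of $u^Q$, is a nonzero meromorphic function on $\C^*$.

Put $\lambda=\log|u|\geq0$ and $\nu=\log|v|\geq1$. As in the previous proof,
the circuits with $m\cdot F=0$ contribute to $\delta$ at least a quantity
$\delta'(v)$, the minimum of a constant in $(0,1]$ and finitely many functions
$\|\mathrm{const}+e\arg v\|$ with integers $e\neq0$. The mean of
$\log(2/\delta)$ over a unit disc in the variable $\log u$ is at most
$\log(2/\delta')+C$. Since $\log|I|$ is subharmonic in $\log u$, we may
average \eqref{growth} over such discs. Together with Cauchy's inequality this
gives, for every $\lambda\geq0$,
\begin{equation}\label{coefficient}
\log|\psi(v)|\leq
-\frac{3\Tr FG^2\,\lambda\nu^2+\omega k_F(R)\lambda^2}{6\omega_1\omega_2}
+C(\lambda\nu+\nu^3)+C(\lambda+\nu)\log\frac2{\delta'(v)}.
\end{equation}

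First take $\lambda=0$, and let $v$ approach a pole along the circle
$|v|=e^\nu$. We see that this pole has order $O(\nu)$. By Theorem
\ref{thm:mero} and the rationality of $\omega_1/\omega_2$, the number of
distinct poles in $e^\nu\leq|v|\leq e^{\nu+1}$ is bounded. Hence
$N_\infty(\nu)=O(\nu^3)$ for $\psi$, and \eqref{jensen} gives
$M(\nu)\geq-C\nu^3$.

Now take $\lambda=\varepsilon\nu^2$ with a small fixed $\varepsilon>0$.
Averaging \eqref{coefficient} over $\arg v$ gives
$M(\nu)\leq-\varepsilon'\nu^4+C\nu^3$ with $\varepsilon'>0$. This is a
contradiction for large $\nu$.
\end{proof}

\begin{remark}
Negative values of $k_F$ do occur without poles:
$\Gamma(pqu)\Gamma(pq/u)=\theta(u;p)\theta(1/u;q)$ has $k_F=-6$. Balancing
cannot be dropped either. The integral of $\Gamma((pq)^{1/2}uz)$ over $\T$ is
independent of $u$, although $\Tr F^3=1$. The last statement of the theorem is
an analogue, for the index, of the argument of Affleck, Dine and Seiberg
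\cite{ads} that a theory with no flat directions and with anomalies that cannot
be matched must break supersymmetry.
\end{remark}

\section{Towers of protected states}

For $|y_k|<1$ we can expand the kernel of \eqref{integral} and integrate term
by term. This gives an absolutely convergent series in monomials
$p^{e_1}q^{e_2}x^f$ with real $e_1,e_2$. We call $e_1+e_2$ the \emph{order} of
such a monomial and $Q=f\cdot\xi$ its \emph{charge}.

Only finitely many binomials in the kernel involve monomials of order below a
given bound. Those of order $\leq0$ are all in the numerator, since $R_k>0$.
So the series has finitely many terms of bounded order, and a term of order $E$
has $|f|\leq C(1+E_+)$. Let $E(Q)$ be the least order of a nonzero term of
charge $Q$, or $+\infty$ if there is none. Then $E(Q)$ grows at least linearly
in $|Q|$.

\begin{theorem}\label{thm:tower}
Let $I\not\equiv0$ be balanced. Suppose that $\Tr F^3>0$, or that $\Tr F^3=0$
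and $k_F(R')>0$ for some trial $R$-charge. Then
$$
E(Q)\leq CQ
$$
for all $Q$ in an infinite arithmetic progression of positive integers.
\end{theorem}

\begin{proof}
Fix bases for which $I\not\equiv0$. By \eqref{count}, there is a regular line
on which $I$ has poles of arbitrarily large modulus. The hypersurfaces
$y^mp^iq^j=1$ with $m\cdot F<0$ meet this line in a bounded set, and those with
$m\cdot F=0$ do not meet it. So the polar divisor of $I$ has a component $Z$
lying in such a hypersurface with $m\cdot F>0$.

The component $Z$ is a coset of a subtorus, and every line in the direction
$\xi$ meets it transversally. Away from a proper analytic subset of $Z$, the
intersection point is a pole of the restriction of $I$ to the line. A proper
analytic subset contains no open set of real points. So we can choose $x_0$
with positive coordinates close to $1$ such that all $y_k(x_0)<1$ and
$\psi(u)=I(x_0u^\xi)$ has a pole on $Z$. This pole has $|u|>1$.

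Let $\psi=\sum_Q\psi_Qu^Q$ on the unit circle, and let $u_*>1$ be the least
modulus of a pole outside it. Since $p$, $q$ and $x_0$ are positive, every pole
of $\psi$ is a positive number times a root of unity. Subtracting the principal
parts on $|u|=u_*$, we get
$$
\psi_Q=u_*^{-Q}\bigl(P(Q)+o(1)\bigr),\qquad Q\to+\infty,
$$
where $P$ is a nonzero quasi-polynomial. Thus
$|\psi_Q|\geq\varepsilon u_*^{-Q}$ on some infinite arithmetic progression.

On the other hand, the series still converges absolutely at $x_0$ when $(p,q)$
is replaced by $(\beta p,\beta q)$ with some $\beta>1$. Therefore
$|\psi_Q|\leq C\beta^{-E(Q)}$. The two inequalities give the claim.
\end{proof}

\begin{remark}\label{rem:physics}
Suppose that \eqref{integral} computes the index of a unitary $\mathcal N=1$
superconformal theory. Suppose also that the superconformal $R$-charge $R_*$ is
a trial $R$-charge, and that the flavor symmetry $F$ acts nontrivially. Then
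$k_F(R_*)$ is positive, being a positive multiple of the coefficient in the
two-point function of the current \cite{afgj}. So Theorem \ref{thm:tower}
always applies to $F$ or to $-F$, and to both if $\Tr F^3=0$.

A state contributing at order $E$ with respect to $R_*$ has dimension
$\Delta\leq3E/2$. Changing the trial $R$-charge changes the order by
$O(|f|)$. Hence the theory contains protected operators with
$\Delta\leq C|Q|$ for a whole progression of charges. In particular, the
growth $Q^{4/3}$ is impossible for any such symmetry.
\end{remark}

\begin{remark}
An $\mathcal N=2$ theory with central charges $a$ and $c$ has an
$\mathcal N=1$ flavor symmetry with $\Tr F^3=24(4a-3c)$ and $k_F=24c$. Its
charge is positive on Coulomb branch operators and negative on Higgs branch
operators. Suppose that the index, with this fugacity, has the form
\eqref{integral}, possibly through a Lagrangian with only $\mathcal N=1$
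supersymmetry. Then it has a tower of the Coulomb sign if $4a\geq3c$, and one
of the Higgs sign if $4a\leq3c$. We have not excluded that the operators in
these towers carry spin, so this does not prove that the branches exist.
\end{remark}

\section{The limit $p,q\to0$ and the slope of a tower}

We now take one parameter, $x=u$, so that $f_k=F_k$. We assume that the series
for $I$ is a nonzero constant plus terms of positive order. This holds for the
index of a gauge theory whose matter fields have $0<R_k<2$. The asymptotic
slope of the lowest tower is
$$
s_*=\liminf_{Q\to+\infty}E(Q)/Q.
$$

\begin{theorem}\label{thm:slope}
Let $I$ be balanced, and let $H$ be the constant in \eqref{hoffman}. For every
$s$ with $0<s<s_*$,
\begin{equation}\label{slope}
\sum_k(1-R_k+sF_k)^3\leq\sum_k(1-R_k+sF_k)_++H\max_k(sF_k-R_k)_+.
\end{equation}
In particular, if $\Tr F^3\geq0$ and $k_F=k_F(R)>0$, then
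\begin{equation}\label{explicit}
s_*\leq\sqrt{\frac A{k_F}}+\frac{B_+}{k_F},
\end{equation}
where
\begin{align*}
A&=\sum_k\bigl((1-R_k)_+-(1-R_k)^3\bigr),\\
B&=\sum_k\bigl((F_k)_+-3(1-R_k)^2F_k\bigr)+H\max_k(F_k)_+.
\end{align*}
\end{theorem}

\begin{proof}
We set $p=q=h=e^{-\omega}$ and $u=h^{-s}v$ with $|v|=1$, and estimate $|I|$
from both sides as $h\to0$.

Write $I=\sum c_{Q,E}u^Qh^E$. Then $\sum|c_{Q,E}|2^{-E}<\infty$. Since
$s<s_*$, there is an $\varepsilon>0$ such that
$E-sQ_+\geq\varepsilon E-C$ for all nonzero terms. Hence, for small $h$, the
series converges absolutely on $1\leq|u|\leq h^{-s}$ and represents $I$ there.
Only finitely many terms have $E-sQ$ below a given bound. Therefore
$$
I(h^{-s}v)=h^{e}\bigl(P(v)+o(1)\bigr),
$$
where $e$ is the least value of $E-sQ$ and $P$ is a nonzero Laurent
polynomial. The constant term of $I$ shows that $e\leq0$. Fix $v$ which is
neither a zero of $P$ nor a root of unity. Then $|I(h^{-s}v)|$ stays bounded
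away from zero.

For this $v$, the number $\delta$ also stays bounded away from zero. Indeed, if
$m\cdot F\neq0$, then $\|\arg y^m\|$ is a positive constant, and otherwise
$y^m=h^{m\cdot R}\to0$. So we can use the cycle from the proof of Theorem
\ref{thm:growth} with $\eta$ bounded below. On it
$\log|w_k|+\omega=\omega\tau_k$, where
$$
\tau_k=1-R_k+sF_k+\frac{\mu_k\cdot\ell}{\omega},\qquad
\sum_k\frac{|\mu_k\cdot\ell|}{\omega}\leq H\max_k(sF_k-R_k)_++\frac H\omega,
$$
by \eqref{cycle}. By \eqref{balance}, $\sum_k\tau_k^3$ equals the left side of
\eqref{slope}. The sum $\sum_k(\tau_k)_+$ is at most the right side plus
$H/\omega$. The $\tau_k$ are bounded and the Jacobian is $O(\omega^r)$.

If the left side of \eqref{slope} exceeded the right side by $D>0$, then
\eqref{gamma-2} would give
$$
\log|I(h^{-s}v)|\leq-\omega D/6+O(\log\omega)\to-\infty.
$$
This contradicts the lower bound, and proves \eqref{slope}.

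Finally, we expand the left side of \eqref{slope} in $s$. On the right side we
use $R_k>0$ and $(t+t')_+\leq t_++t'_+$. The result is
$$
\Tr F^3\,s^3+k_Fs^2\leq A+Bs.
$$
Since $A\geq0$, this implies \eqref{explicit}.
\end{proof}

\begin{remark}
Inequality \eqref{slope} is sharp for one free field,
$I=\Gamma((pq)^{R/2}u)$ with $0<R<2$. Here $H=0$ and $s_*=R$, and
\eqref{slope} fails exactly for $s>R$.
\end{remark}

\begin{remark}
In the situation of Remark \ref{rem:physics}, with $R=R_*$, we have
$$
A=\frac{32}{9}(3c-2a)+\sum_k(R_k-1)_+.
$$
So there are protected operators of unbounded charge with
$$
\frac\Delta{|Q|}\leq
\sqrt{\frac{8(3c-2a)+\frac94\sum_k(R_k-1)_+}{k_F}}+\frac{3B_+}{2k_F}+o(1).
$$
The weak gravity bound conjectured in \cite{ccs} asks for one operator with
$\Delta/|Q|\leq\sqrt{12(3c-2a)/k_F}$. Our bound contains the same combination
$3c-2a$ and holds for an infinite tower. It also contains terms that depend on
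the Lagrangian, and we do not know how to remove them.
\end{remark}

\end{document}
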